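# Exactly solvable spin Hall neurons that spike and cascade at any Gilbert damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show analytically that every biaxial macrospin can be biased so that its phase obeys the overdamped Josephson equation exactly, for any Gilbert damping including zero. The field is applied along an optic axis of the anisotropy, and the spin current is polarized perpendicular to that axis. The neuron then emits single spikes arbitrarily close to threshold, without the minimum damping that easy-plane neurons need. Under an explicit condition, the spiking orbit attracts almost every initial state. Finally, we give a reciprocal magnetic coupling that transmits spikes in one direction. We prove that networks built from it evaluate any Boolean circuit, with an error tolerance independent of the depth.

---

A Josephson junction biased just below its critical current answers a small input with a full phase slip, and so emulates a spiking neuron [1]. Magnetic versions have been proposed in antiferromagnets [2] and synthetic antiferromagnets [3]. Marković et al. [4] obtained one in a ferromagnetic spin Hall oscillator, and simulated a three-neuron chain, a fan-in of two and a fan-out of two. Later simulations showed logic gates and one-way processing with antiferromagnetic neurons [5], and spiking in a tunnel junction [6]. Cascades have also been realized with spin-wave neurons of a different, externally pumped type [7].

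The magnetic neurons of Refs. [2–6] rely on an approximate mapping to a pendulum *with inertia*. Close to threshold, such a pendulum stops after one turn only if its damping is large enough [8]. For easy- and hard-axis frequencies $\omega_e$ and $\omega_h$, the condition is $\alpha\gtrsim\sqrt{\omega_e/\omega_h}$. The ferromagnetic macrospin simulations accordingly use $\alpha=0.5$ [4] and $\alpha=0.1$ [6], although Ref. [4] notes that efficient communication calls for small damping.

In this work we remove both the approximation and the condition on damping. We use the fact that the separatrices of a biaxial magnet are great circles (see, e.g., Ref. [9]). The closest solvable model is that of Galda and Vinokur [10], an isotropic spin with perpendicular field and spin polarization. Its oscillating orbits are only neutrally stable. Here anisotropy and spin torque together produce an attracting orbit, and the dynamics remains solvable.

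In the first part we derive the exact mapping. In the second part we establish the local and global stability of the spiking orbit. In the third part we assemble the neurons into networks. The longer proofs are in the appendices.

## I. Macrospin model

We use the Landau-Lifshitz-Gilbert equation with spin torque, with fields in frequency units:

$$\dot{\mathbf m}=\mathbf H\times\mathbf m+\alpha\,\mathbf m\times\dot{\mathbf m}+P\mathbf s,\qquad \mathbf H=\mathbf B-Q\mathbf m. \tag{1}$$

Here $P\mathbf s=\mathbf s-(\mathbf s\cdot\mathbf m)\mathbf m$, and $\mathbf s$ is the spin torque vector ($-\tau\mathbf p$ in Ref. [4]). The field $\mathbf B$ includes any Oersted and field-like contributions. The anisotropy energy is $q/2$, with

$$q=\mathbf m\cdot Q\mathbf m=\omega_hm_Y^2-\omega_em_X^2,\qquad \omega_h\ge\omega_e>0 .$$

In the compensated films of Ref. [4], the easy axis $X$ and the hard axis $Y$ both lie in the film plane.

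Let $\tan\chi=\sqrt{\omega_e/\omega_h}$ and define

$$\mathbf n=\cos\chi\,\mathbf e_Y-\sin\chi\,\mathbf e_X,\quad \mathbf e_1=\cos\chi\,\mathbf e_X+\sin\chi\,\mathbf e_Y,\quad \mathbf e_2=\mathbf n\times\mathbf e_1 .$$

By analogy with biaxial crystals, we call $\mathbf n$ an optic axis. Writing $\mathbf m=x\mathbf e_1+y\mathbf e_2+u\mathbf n$ gives

$$q=u(2Kx+\omega u),\qquad K=\sqrt{\omega_e\omega_h},\qquad \omega=\omega_h-\omega_e. \tag{2}$$

We also set $\Sigma=\omega_e+\omega_h=\sqrt{4K^2+\omega^2}$.

### A. Exact mapping to the Josephson equation

Consider a great circle with normal $\boldsymbol\nu$, angle $\phi$ and tangent $\mathbf e_\phi=\boldsymbol\nu\times\mathbf m$. A motion along it solves Eq. (1) if and only if the $\mathbf e_\phi$ and $\boldsymbol\nu$ components hold:

$$\dot\phi=\mathbf H\cdot\boldsymbol\nu+\mathbf s\cdot\mathbf e_\phi,\qquad \mathbf H\cdot\mathbf e_\phi=\alpha\dot\phi+\mathbf s\cdot\boldsymbol\nu. \tag{3}$$

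The circle is invariant exactly when these two equations agree for all $\phi$.

The only second harmonic in Eq. (3) is $\mathbf e_\phi\cdot Q\mathbf m=\tfrac12\partial_\phi q$, so $q$ must be constant on the circle. The circle meets $m_X=0$, where $q\ge0$, and $m_Y=0$, where $q\le0$. The constant is therefore zero. By Eq. (2), the circle is $u=0$ or its mirror image. In particular, the easy plane is never invariant.

On $u=0$ we have $Q\mathbf m=K\cos\phi\,\mathbf n$ and $\cos\phi=\mathbf e_2\cdot\mathbf e_\phi$. Matching the constant terms and first harmonics in Eq. (3) gives the necessary and sufficient conditions

$$\mathbf s\cdot\mathbf n=-\alpha\,\mathbf B\cdot\mathbf n,\qquad \mathbf B_\parallel=\alpha(\mathbf s_\parallel-K\mathbf e_2),$$

where $\parallel$ denotes the part perpendicular to $\mathbf n$. We choose the solution whose spin polarization lies in the film plane,

$$\mathbf B=h\,\mathbf n+\alpha(\sigma\mathbf e_1-K\mathbf e_2),\qquad \mathbf s=\sigma\mathbf e_1-\alpha h\,\mathbf n, \tag{4}$$

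with $h,\sigma>0$. Up to corrections of order $\alpha$, the field and the spin Hall charge current are both along the optic axis.

Equation (3) becomes $\dot\phi=h-K\cos\phi-\sigma\sin\phi$. Define

$$R=\sqrt{K^2+\sigma^2},\qquad \mathbf e_0=(K\mathbf e_1+\sigma\mathbf e_2)/R,$$

and measure the angle $\theta$ around $\mathbf n$ from $\mathbf e_0$.

**Result 1.** *For every anisotropy and every $\alpha\ge0$, the bias (4) makes the circle $u=0$ invariant, and on it*

$$\dot\theta=h-R\cos\theta \tag{5}$$

*exactly. The drive $h$ may depend on time.*

This is the equation of a Josephson junction with zero capacitance, also known as the theta neuron [11]. It contains neither inertia nor $\alpha$.

### B. Spiking behavior

For $h=R\cos\theta_0<R$, the neuron rests at $-\theta_0$ and has a threshold at $+\theta_0$. An impulse in $h$ of area $A>0$ produces no spike if $A<2\theta_0$, and exactly one if $2\theta_0<A<2\pi+2\theta_0$. The phase then approaches $2\pi-\theta_0$ monotonically, without ringing. Integration of Eq. (5) gives the spike

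$$\dot\theta=\frac{\lambda^2}{R\cosh\lambda t-h},\qquad \lambda=\sqrt{R^2-h^2}.$$

The ratio of the output phase slip to the threshold impulse is $\pi/\theta_0$. It can be made arbitrarily large at any damping. For $h>R$, the neuron fires periodically at angular frequency $\sqrt{h^2-R^2}$.

## II. Stability of the spiking orbit

Set

$$\kappa=\frac1{1+\alpha^2},\quad \beta=\kappa\alpha,\quad K'=\kappa(1-\alpha^2)K,\quad \Delta=\sigma^2-KK',\quad G=\frac{K\sigma}R,$$

and let $L=Kx+\sigma y=R\,\mathbf e_0\cdot\mathbf m$. Solving Eq. (1) for $\dot{\mathbf m}$ with the bias (4) gives

$$\dot{\mathbf m}=\mathbf F=h\,\mathbf n\times\mathbf m+\sigma P\mathbf e_1-\kappa\,\mathbf Z\times\mathbf m-\beta P\mathbf Z,$$

where $\mathbf Z=Q\mathbf m+\alpha K\mathbf e_2$. In components,

$$\begin{aligned}
\dot x&=-y(h-L-\kappa\omega u)+\sigma u^2-2\beta Ku+\beta qx,\\
\dot y&=x(h-L-\kappa\omega u)+K'u^2+\beta qy,\\
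\dot u&=u\Lambda,\qquad \Lambda=-\sigma x-K'y-\beta(\omega-q).
\end{aligned}\tag{6}$$

### A. Attraction near threshold

On the circle, the transverse growth rate is

$$\Lambda_0(\theta)=-2\kappa G\cos\theta+(\Delta/R)\sin\theta-\beta\omega .$$

At $h=R$ the rest and threshold states merge at $\theta=0$. There $\Lambda_0=-\Gamma$, with

$$\Gamma=\frac{2K\sigma/R+\alpha\omega}{1+\alpha^2}. \tag{7}$$

This rate stays finite at $\alpha=0$: anisotropy and spin torque together do the work of Gilbert damping.

The rate $\Lambda_0$ can be positive during part of a spike, but the circle attracts nonetheless. To see this, choose $M_0>2\kappa G$ so large that

$$(\Delta/R)\sin\theta-(M_0-2\kappa G)(1-\cos\theta)\le\Gamma/4\quad\text{for all }\theta .$$

Choose $r\in(0,1)$ with $M_0(1-r^2)/2r\le\Gamma/4$, and define $f$ by

$$f'(\theta)=\frac{M_0}{R}\left[\frac{1-r^2}{1-2r\cos\theta+r^2}-1\right].$$

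The bracket has zero mean, so $f$ is periodic. Since $1-2r\cos\theta+r^2\ge2r(1-\cos\theta)$, we obtain

$$\Lambda_0+R(1-\cos\theta)f'\le-\Gamma/2 .$$

Now add any perturbation $\boldsymbol\xi(t)$ to $\dot{\mathbf m}$. Near the circle, $\dot\theta=R(1-\cos\theta)+O(|h-R|+|u|+|\boldsymbol\xi|)$ and $\Lambda=\Lambda_0+O(|u|)$. Hence $U=|u|e^{f(\theta)}$ obeys

$$\dot U\le-\tfrac14\Gamma U+C|\boldsymbol\xi| \tag{8}$$

whenever $|u|$, $|h-R|$ and $|\boldsymbol\xi|$ are below a fixed constant. The width of the attracting band does not shrink as the threshold is approached.

At $h=R$ we thus have a nondegenerate saddle-node whose unstable branch returns along its center direction. This bifurcation persists under small smooth changes of the vector field [12]. Single-spike behavior therefore survives small errors in the bias, even at $\alpha=0$. For small $\alpha$, it also survives omitting the $\alpha$ terms in Eq. (4).

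### B. Global attraction

Suppose that $\sigma>\Sigma/2$, which implies $\Delta>0$. Define

$$a=2+\frac{K(K+K')}{\Delta},\qquad c=\frac{\sigma(K+K')}{h\Delta},\qquad b=c(2K\sigma+R\Sigma)+|a-3|\Sigma .$$

**Result 2.** *Let $\sigma>(\omega_e+\omega_h)/2$ and*

$$\beta b^2\le4(a-1)\,c\,\omega\,(\sigma^2-\Sigma^2/4), \tag{9}$$

*which holds automatically at $\alpha=0$. Then almost every initial magnetization converges to the rest state if $0<h<R$, and to the periodic orbit $u=0$ if $h>R$. At $\alpha=0$ the bound on $\sigma$ is sharp: if $\sigma<(\omega_e+\omega_h)/2$, there is a stable state off the circle for small $h>0$.*

The proof is in Appendix A.

As an example, take anisotropy fields of 1 mT and 4 mT and a spin torque field of 4 mT. For the 2 nm CoFeB layer of Ref. [4], this torque corresponds to a spin current density of $2.3\times10^{10}$ A/m², similar to the values used there. The threshold field is 4.5 mT, and $\Gamma\approx0.63\ \mathrm{ns}^{-1}$ at zero damping. Condition (9) holds for all $\alpha\le0.1$ and $R/2\le h\le10R$.

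## III. Proposal for neuromorphic computing: spike propagation in networks

We now take identical neurons, each described in its own frame, and use units with $R=1$. We couple them through the energy

$$E_c=-\sum_{i,j}J_{ij}\,u_i\,(h-L_j). \tag{10}$$

This is a static Ising-type coupling between $\mathbf n\cdot\mathbf m_i$ and $\mathbf e_0\cdot\mathbf m_j$, plus a constant field. The receiver $i$ feels a field $I_i\mathbf n$, with

$$I_i=\sum_jJ_{ij}(h-L_j).$$

The sender $j$ feels the reaction field $-\mathbf e_0\sum_iJ_{ij}u_i$.

### A. One-way synapses

The reaction field vanishes when the receivers lie on their circles, and $I_i$ only shifts the drive $h$. At $\alpha=0$, Result 1 therefore shows that the torus $u_i=0$ is invariant, and on it

$$\dot\theta_i=h-\cos\theta_i+\sum_jJ_{ij}(h-\cos\theta_j). \tag{11}$$

This holds exactly for any graph and for weights of any size and sign. Although the coupling derives from an energy, a neuron is unaffected by the neurons it drives, however many there are.

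Obtaining non-reciprocal dynamics on an invariant manifold of a reciprocal system is an idea used by Shi et al. [13], who introduce auxiliary spins. Here the variable $u_i$ of each magnet plays that role.

For $\alpha>0$, the fields $I_i$ push the neurons off their circles. Appendix B shows that, for weak coupling, the leading effect is to reduce each input by the factor

$$\eta=\frac{2G}{2G+\alpha\omega}>0 .$$

### B. Circuits of arbitrary depth

Consider a layered circuit of NOR gates, with one neuron per gate and one clock neuron per layer. Let each layer contain at most $N$ neurons. If every input bit is supplied with its complement, De Morgan's laws put any Boolean circuit in this form, at the cost of constant factors in width and depth.

We set

$$h=\cos w,\qquad J_{ij}=wW_{ij}/\eta,$$

where $w$ is small. Each neuron receives $W_{ij}=+1$ from the clock of the previous layer, and $W_{ij}=-1$ from each of its logical inputs in that layer. Clock neurons have no logical inputs and have value 1.

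The network starts at rest. In layer 0, each neuron of value 1 receives a field pulse $(w/\eta)\mathbf n$ of duration $2\pi$. To represent imperfections, we add an arbitrary tangential error $\mathbf r_i(t)$ to each $\dot{\mathbf m}_i$.

**Result 3.** *Fix any $\alpha\ge0$, $\omega_h\ge\omega_e>0$, $\sigma>0$ and $N$. There is a $w_0>0$, independent of the circuit and its depth, such that the following holds for the full equations (1), (4) and (10) whenever $w<w_0$ and $|\mathbf r_i(t)|\le w^{7/3}$.*

- *Each neuron of value 1 fires exactly once, and no neuron of value 0 fires.*
- *Every neuron returns to within $O(w^{4/3})$ of rest.*
- *The delay per layer is $w^{-1}\left[\ln\frac{\pi}{\pi-1}+O(w^{1/3})\right]$.*

The proof is in Appendix B. Timing errors do not accumulate, because a gate fires only when the clock spike is the sole spike it receives.

The same proof gives weighted summation. For fixed real weights, let $k$ be the sum of $W_{ij}$ over a group of senders that fire together. For small $w$, the receiver fires once if $k>1/\pi$ and stays silent if $k<1/\pi$.

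## IV. Conclusion

Biasing a spin Hall oscillator along an optic axis turns the approximate Josephson analogy into an exact equation and removes the lower bound on damping. The spiking orbit is attracting, and almost globally so in an explicit range. With the coupling (10), single spikes propagate through circuits of any fixed width and unlimited depth, at any damping.

These results are analytical and concern macrospins with bounded errors. We have not treated thermal noise or nonuniform magnetization. The constant $w_0$ is not optimized, and we assume the coupling (10) without designing a layout for it. The device needs a static field, and Result 2 needs anisotropies comparable to the spin torque. Nearly isotropic magnets driven by spin torque [14] are natural candidates.

## Appendix A: Proof of global attraction

We use Rantzer's density method [15] and give the argument in full.

**Density.** On each open hemisphere $u\neq0$, let

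$$\rho=|u|^{-a}\exp[c(\sigma x-Ky)],\qquad D=\rho^{-1}\operatorname{div}(\rho\mathbf F).$$

On the sphere, $\operatorname{div}P\mathbf v=-2\mathbf v\cdot\mathbf m$ for constant $\mathbf v$, and $\operatorname{div}PQ\mathbf m=\omega-3q$. The precession terms have zero divergence. Since $2\alpha\beta K=K-K'$,

$$\operatorname{div}\mathbf F=-2\sigma x+(K-K')y-\beta(\omega-3q).$$

Equation (6) gives

$$\sigma\dot x-K\dot y=-L(h-L-\kappa\omega u)+\Delta u^2-2\beta K\sigma u+\beta q(\sigma x-Ky).$$

Now $D=\operatorname{div}\mathbf F-a\Lambda+c(\sigma\dot x-K\dot y)$. The terms linear in $x$ and $y$ cancel, because our choice of $a$ and $c$ satisfies

$$(a-2)\sigma=chK,\qquad (a-1)K'+K=ch\sigma .$$

What remains is

$$D=c\left[L^2+\kappa\omega uL+\Delta u^2-2\beta K\sigma u+\beta q(\sigma x-Ky)\right]+\beta\left[(a-1)\omega+(3-a)q\right].$$

We use $L^2+\kappa\omega uL\ge-\omega^2u^2/4$, $\Delta\ge\sigma^2-K^2$, $|q|\le\Sigma|u|$ and $|\sigma x-Ky|\le R$ to obtain

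$$D\ge c(\sigma^2-\Sigma^2/4)u^2-\beta b|u|+\beta(a-1)\omega .$$

By Eq. (9), this quadratic in $|u|$ has a nonpositive discriminant. Hence $D>0$ almost everywhere.

**Convergence.** The flow $\Phi_t$ preserves each open hemisphere. For a cap $S$ on which $|u|\ge1/l$, Liouville's formula gives

$$\frac{d}{dt}\int_{\Phi_{-t}S}\rho\,d\Omega=-\int_{\Phi_{-t}S}D\rho\,d\Omega .$$

Let $T_S(\mathbf m)$ be the total time that the forward orbit of $\mathbf m$ spends in $S$. Integrating over $t\ge0$ yields

$$\int T_S\,D\rho\,d\Omega\le\int_S\rho\,d\Omega<\infty .$$

Thus almost every orbit spends a finite time in each such cap, for $l=2,3,\dots$. Since $\dot u$ is bounded, $u\to0$ along these orbits, and then $\dot\theta=h-R\cos\theta+o(1)$.

For $h>R$, the orbit approaches the periodic orbit. For $h<R$, the phase converges to $-\theta_0$ or $+\theta_0$ modulo $2\pi$. The threshold state has the positive eigenvalue $R\sin\theta_0$. By the center-stable manifold theorem, it attracts only a set of zero area. The rest state has the eigenvalues $-R\sin\theta_0$ and $\Lambda_0(-\theta_0)<0$, so it is stable.

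**Sharpness.** Let $\alpha=0$, $2\sigma<\Sigma$ and $v=\sigma x+Ky$, so that $\dot u=-uv$. On the half meridian $v=0$, $x>0$, with $\zeta=\sqrt{1-u^2}$, Eq. (6) gives

$$\dot v=Y(u)=Rh\zeta+(\sigma^2-K^2)\zeta^2-\omega R\zeta u+R^2u^2 .$$

At $h=0$, $Y$ has a simple zero with $Y'>0$ at

$$\frac u\zeta=\frac{\omega+\sqrt{\Sigma^2-4\sigma^2}}{2R}>0 .$$

This zero persists for small $h>0$. It is an equilibrium with Jacobian determinant $uY'>0$ and trace $-2\sigma x<0$, so it is stable. ∎

## Appendix B: Proof of spike propagation

The reduction of weakly coupled neurons near threshold to pulse-coupled ones is classical [11,16]. Here we need estimates that include the reaction fields and are uniform in depth.

Let $\epsilon=w^{1/3}$, $g(\theta)=\cos w-\cos\theta$ and $z=|\mathbf m-\mathbf e_0|$. Constants in $O(\cdot)$ depend only on the single-neuron parameters and on $N$. We include the external pulses in $I_i$.

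**1. Distance from the circle.** An added field $\mathbf B'$ contributes $\kappa(\mathbf B'\times\mathbf m+\alpha P\mathbf B')$ to $\dot{\mathbf m}$. All coupling fields are $O(w)$, so Eq. (8) gives $u_i=O(w)$ for all neurons at all times.

The reaction fields are then $O(w^2)$. They point along $\mathbf e_0$, so they contribute $O(w^2z_i)$ to $\dot{\mathbf m}_i$. Let $t_r=(4/\Gamma)\ln(1/w)$. A second use of Eq. (8) shows that $u_i(t)=O(w^2)$ whenever $I_i=O(w^2)$ on $[\max(0,t-t_r),t]$.

**2. Corrected phase.** For one neuron, Eq. (6) gives

$$\dot\theta=g(\theta)+u\,p(\theta,u),$$

with $p$ smooth near the circle and $p_0=p(0,0)=-\kappa(\omega-2\alpha G)$. Define

$$\Theta=\theta+p_0u/\Gamma .$$

In $\dot\Theta$, the coefficient of $u$ is $p+p_0\Lambda/\Gamma$. It vanishes at $\mathbf e_0$ and is therefore $O(z)$. Also $g(\theta)=g(\Theta)+O(|u|z)$.

A field $I\mathbf n$ adds $\kappa I$ to $\dot\theta$ and $\beta I(1-u^2)$ to $\dot u$. By Eq. (7), $\kappa+\beta p_0/\Gamma=\eta$. Including the reaction fields and errors, we obtain

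$$\dot\Theta_i=g(\Theta_i)+\eta I_i+O\big((|u_i|+w^2)z_i+\epsilon^7\big), \tag{B1}$$

$$h-L_i=g(\Theta_i)+O(|u_i|z_i). \tag{B2}$$

**3. Motion without input.** Call a neuron *quiet* when $\Theta$ is within $\epsilon^2$ of a multiple of $2\pi$. Its signal $h-L$ is then $O(\epsilon^4)$.

Call it *isolated* at time $t$ if, throughout $[\max(0,t-t_r),t]$, its senders are quiet and it receives no pulse. Then $I=O(\epsilon^7)$ and $u=O(\epsilon^6)$, so

$$\dot\Theta=g(\Theta)+O(\epsilon^6z+\epsilon^7).$$

Set $M=2\pi N+3$. While a neuron is isolated, two facts hold.

(a) Let $V=\Theta/w$, with $\Theta$ measured from the nearest multiple of $2\pi$. For $|V|\le M$,

$$\dot V=w\left[\tfrac12(V^2-1)+O(\epsilon)\right].$$

The interval $[-M,0]$ is therefore trapping. Within it, $V$ reaches and remains in an $O(\epsilon)$ neighborhood of $-1$.

(b) For $2w\le\Theta\le2\pi-2w$, $g(\Theta)$ is at least a constant times $z^2$, and $z$ is at least a constant times $w$. Both $\dot\Theta$ and $h-L$ thus equal $g(\Theta)(1+O(\epsilon))$. Starting from $V_0\in[2,M]$, the neuron reaches $\Theta=\epsilon^2$ after the time

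$$(1+O(\epsilon))\int_{wV_0}^{\epsilon^2}\frac{2\,d\Theta}{\Theta^2-w^2}=\frac1w\left[\ln\frac{V_0+1}{V_0-1}+O(\epsilon)\right]. \tag{B3}$$

It then crosses to $2\pi-\epsilon^2$ in the time $2\cot(\epsilon^2/2)(1+O(\epsilon))\le5/\epsilon^2$. During this crossing its signal is positive, with integral $2\pi+O(\epsilon)$. Afterwards it enters the trapping interval of (a) and stays quiet. We call such a crossing a *clean spike*.

**4. Response to spikes.** Suppose that each sender is always quiet, or is quiet except for one clean spike. Let all these spikes lie in an interval of length at most $C_1/\epsilon^2$. Extend this interval by $t_r$ at its end, to obtain $[t_-,t_+]$.

The receiver is isolated outside $[t_-,t_+]$. By (a), $V(t_-)=-1+O(\epsilon)$.

As long as $|V|\le M$, every term on the right of Eq. (B1) other than $\eta I$ is $O(w^2)$. Over $[t_-,t_+]$, these terms and the signals of quiet senders change $V$ by $O((1+C_1)\epsilon)$. Each spike changes $V$ monotonically by $W_{ij}(2\pi+O(\epsilon))$. Since $\sum_j|W_{ij}|\le N$, the bound $|V|\le M$ is never reached for small $w$. Therefore

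$$V(t_+)=2\pi k-1+O((1+C_1)\epsilon), \tag{B4}$$

where $k$ is the sum of $W_{ij}$ over the senders that spike. The external pulse in layer 0 gives the same formula with $k=1$.

**5. Induction over layers.** We claim that there is one constant $C_*$ for which every layer satisfies the following.

- Its neurons of value 0 are always quiet.
- Its neurons of value 1 are quiet except for one clean spike.
- All these spikes lie in a common interval of length $C_*/\epsilon^2$.

The reaction of later layers has already been bounded in step 1, so we may proceed forward.

A neuron of value 1 receives only the clock spike, or the external pulse in layer 0. Step 4 applies with $C_1=5$, and with the same $t_+$ for all such neurons in the layer. Hence $V(t_+)=2\pi-1+O(\epsilon)$. By Eq. (B3), each of them starts one clean spike at the time

$$t_++\frac1w\ln\frac{\pi}{\pi-1}+O(\epsilon^{-2}).$$

The constant in this error does not involve $C_*$ or the layer index. We fix $C_*$ to be twice that constant plus 5, which gives the common interval.

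A neuron of value 0 in layer 0 is always isolated, and stays quiet by (a). In any later layer it receives the clock spike and at least one inhibitory spike, so $k\le0$. Equation (B4), with $C_1=C_*$, gives $V(t_+)\in[-M,0]$ for small $w$. By (a), the neuron stays quiet forever.

This proves the claim. Only finitely many smallness conditions on $w$ were used, and none involves the depth. The delay per layer follows from the firing time above, and the return to rest follows from (a) and step 1. ∎
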